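\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calt}{\mathcal{T}}

\begin{document}

\title[A short proof of Kida's theorem]{A short proof of Kida's theorem on injections into the Torelli complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kida proved that, for a compact orientable surface with positive genus and Euler characteristic at most $-4$, the image of a superinjective map from the complex of separating curves into the Torelli complex contains no bounding pair.
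We give a short proof that treats all these surfaces at once.
It uses no induction on the surface and no rigidity theorem for a complex of curves.
\end{abstract}

\maketitle


\section{Introduction}

Let $S=S_{g,p}$ be the compact, connected, orientable surface with genus $g$ and $p$ boundary components, and let $\Mod^*(S)$ be its extended mapping class group.
Since the work of Ivanov \cite{iva}, homomorphisms between subgroups of $\Mod^*(S)$ have been studied through the maps they induce on complexes built from curves.
Injective homomorphisms lead in this way to the superinjective maps of Irmak \cite{irmak}.

The complex suited to the Johnson kernel is the complex of separating curves $\calc_s(S)$.
The one suited to the Torelli group is the Torelli complex $\calt(S)$, which has the bounding pairs as additional vertices (see \cite{bm}, \cite{fi} and \cite{kida-aut}).
To describe the injections of the first group into the second, one has to know that a separating curve is never sent to a bounding pair.
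For closed surfaces the argument goes back to Brendle and Margalit \cite[Section 3]{bm}.
The general statement is the main theorem of Kida's paper \cite{kida-inj}, and our purpose is to give a short proof of it.

\begin{thm}[Kida]\label{thm-main}
Suppose that $S=S_{g,p}$ satisfies $g\geq 1$ and $|\chi(S)|\geq 4$.
Then every superinjective map $\phi\colon \calc_s(S)\to \calt(S)$ has its image in $\calc_s(S)$.
\end{thm}

For these surfaces, every superinjective map of $\calc_s(S)$ into itself comes from $\Mod^*(S)$, by another theorem of Kida \cite[Theorem 1.1]{kida-cohop}.
The two theorems together give the next statement, from which the algebraic results of \cite{kida-inj} are derived.

\begin{cor}[Kida]
For $S$ as above, every superinjective map from $\calc_s(S)$ into $\calt(S)$ is induced by an element of $\Mod^*(S)$.
\end{cor}

The proof of Theorem \ref{thm-main} in \cite[Sections 4--8]{kida-inj} first shows that $\phi$ preserves the Euler characteristics of the two sides of every separating curve.
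It then treats $S_{g,0}$, $S_{g,1}$, $S_{2,2}$ and $S_{1,4}$, and ends with an induction on $p$ that relies on the rigidity theorem of \cite{kida-cohop}.
The proof given here works with a single two-holed torus in $S$ and uses only standard surface topology.
Two counts drive it: the number of components into which the image of a simplex cuts $S$, and the number of triangles containing an edge of a certain graph.
No result of \cite{bm}, \cite{kida-aut}, \cite{kida-cohop} or \cite{kida-inj} is used in the proof.
Several ideas from these papers are used, and they are identified in Section \ref{sec-str}.

Section \ref{sec-pre} fixes the notation, and Section \ref{sec-str} outlines the argument.
Section \ref{sec-graph} compares three graphs associated to small surfaces.
Section \ref{sec-chi} bounds the size of the subsurfaces carrying images of curves.
Theorem \ref{thm-main} is proved in Section \ref{sec-h}.


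\section{Preliminaries}\label{sec-pre}

\subsection{Terminology}

Surfaces are compact, connected and orientable, and subsurfaces are $\pi_1$-injective.
A {\it curve in} a surface $X$ is a simple closed curve that is neither null-homotopic nor isotopic into $\partial X$.
An {\it arc in} $X$ is a properly embedded arc that does not cut off a disk.
Both are usually considered up to isotopy, and the ends of an arc may slide along $\partial X$.
We write $i$ for the geometric intersection number.
Two curves $a$, $b$ {\it intersect} if $i(a,b)\neq 0$, and are {\it disjoint} otherwise.
See \cite{fm} for background.

We call $S_{1,1}$ a {\it handle} and $S_{0,3}$ a {\it pair of pants}.
These are the only surfaces with $\chi=-1$.
Neither contains a separating curve, while every surface with $\chi\leq -2$ does.
An {\it h-curve} is a curve that cuts off a handle.
A {\it bounding pair (BP)} consists of two disjoint, non-isotopic, non-separating curves whose union separates the surface.

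We will repeatedly use the following standard fact.

\begin{lem}\label{lem-cross}
Let $x$ be a curve in a subsurface $X$ of $S$.
Let $b_1,\ldots,b_k$ be curves in $S$, each of which is a curve in $X$ or intersects $\partial X$.
Then there is a homeomorphism $f$ of $S$, supported in $X$, such that $f(x)$ intersects every $b_j$.
\end{lem}

\begin{proof}
The iterates of $x$ under a pseudo-Anosov map of $X$ converge projectively to a measured lamination that crosses every curve and every arc in $X$ (see \cite{flp}).
Take for $f$ a high power of this map.
\end{proof}

If $x$ is separating in $S$, or is an h-curve in $X$, then so is $f(x)$.

\subsection{Simplicial complexes}

The vertices of $\calt(S)$ are the separating curves and the BPs in $S$.
Two vertices {\it intersect} if a curve of one intersects a curve of the other, and a finite set of vertices is a simplex if no two of them intersect.
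The separating curves span the subcomplex $\calc_s(S)$.
A map $\phi\colon \calc_s(S)\to\calt(S)$ is {\it superinjective} if, for all vertices $a$ and $b$, the images $\phi(a)$ and $\phi(b)$ intersect exactly when $a$ and $b$ do.

A simplex $\sigma$ of $\calc_s(S)$ cuts $S$ into $|\sigma|+1$ components.
If $\sigma$ is maximal, then each component has $\chi=-1$, and so $|\sigma|=|\chi(S)|-1$.

\subsection{Geodesic representatives}

Give $S$ a hyperbolic metric with geodesic boundary, and represent the vertices of $\calt(S)$ by unions of closed geodesics.
Two vertices then intersect exactly when they cross transversally.
For a family $\tau$ of pairwise non-crossing simple closed geodesics, $S_\tau$ denotes $S$ cut along their union.
A {\it piece} is a component of some $S_\tau$.
Every piece $Y$ has $\chi(Y)\leq -1$, and its interior $\Int Y$ is an open subset of $S$.
A simple closed geodesic that meets $\Int Y$ either is a curve in $Y$ or meets $Y$ in a union of arcs in $Y$.

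A vertex $v$ of $\calt(S)$ cuts $S$ into two pieces, its {\it sides}, and each curve of $v$ borders both.
Therefore:
\begin{equation}\label{eq-sep}
\text{if $v$ meets an open set $U\subset S$, then $U\setminus v$ is disconnected.}
\end{equation}


\section{Strategy}\label{sec-str}

From now on, $S$ and $\phi$ are as in Theorem \ref{thm-main}, and $n=|\chi(S)|\geq 4$.
The theorem follows quickly once we know that $\phi$ sends h-curves to h-curves.

\medskip

\noindent {\bf Step 1.}
The h-curves in $S_{1,2}$ form a graph $\cald$ in which every edge lies in infinitely many triangles.
We use this to show that $\cald$ embeds in neither of two other graphs, $\calf_4$ and $\cala$ (Section \ref{sec-graph}).

\medskip

\noindent {\bf Step 2.}
We show that the images of the h-curves in a two-holed torus $Q\subset S$ lie in a single piece $R$ with $\chi(R)=-2$ (Section \ref{sec-chi}).

\medskip

\noindent {\bf Step 3.}
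We choose $Q$ so that every edge of $\cald$ is detected by two disjoint separating curves in $S$.
If some h-curve in $Q$ were not sent to an h-curve, then $\phi$ would embed $\cald$ in $\calf_4$ or in $\cala$, according as $R$ is $S_{0,4}$ or $S_{1,2}$ (Section \ref{sec-h}).

\medskip

The graph $\cald$ is due to Kida \cite[Section 3]{kida-cohop}.
So is the plan of detecting its edges by two curves $\delta_1$, $\delta_2$ and embedding it in a graph associated to $S_{0,4}$, which is carried out for $S=S_{1,4}$ in \cite[Section 7]{kida-inj}.
The curves $\delta_1$, $\delta_2$, $z$ and $w$ below play the roles of the four curves in Brendle and Margalit's characterization of sharing pairs \cite[Lemma 4.1]{bm}.
The argument about sides in Lemma \ref{lem-side} follows \cite[Section 3]{bm} and \cite[Section 5]{kida-inj}, and the reduction to h-curves follows \cite[Section 6]{kida-inj}.
What we add is the counting in Steps 1 and 2, and the observation that Kida's configuration in $S_{1,4}$ can be placed in every $S$.


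\section{Simplicial graphs associated to small surfaces}\label{sec-graph}

\subsection{Three graphs}

Let $Q=S_{1,2}$.
An h-curve $a$ in $Q$ cuts off a pair of pants, which contains a unique arc $l_a$ joining the two components of $\partial Q$.
This is a bijection between the h-curves in $Q$ and the arcs joining these components.
Distinct h-curves in $Q$ intersect, because $\chi(Q)=-2$.

\medskip

\noindent {\bf Graph $\cald$.}
The vertices of $\cald=\cald(Q)$ are the h-curves in $Q$.
Distinct vertices $a$, $b$ are adjacent if $l_a$ and $l_b$ can be made disjoint.

\medskip

\noindent {\bf Graph $\calf_4$.}
Let $R=S_{0,4}$.
The vertices of $\calf_4=\calf_4(R)$ are the curves in $R$.
Distinct vertices $a$, $b$ are adjacent if $i(a,b)\leq 4$.

\medskip

\noindent {\bf Graph $\cala$.}
Let $R=S_{1,2}$, and let $d$ be a component of $\partial R$.
The vertices of $\cala=\cala(R,d)$ are the arcs in $R$ with both ends on $d$.
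Distinct vertices are adjacent if they can be made disjoint.

\begin{lem}\label{lem-d}
Every edge of $\cald$ lies in infinitely many triangles, and $\cald$ has four pairwise adjacent vertices.
\end{lem}

\begin{proof}
Collapse each component of $\partial Q$ to a marked point.
The two arcs of an edge form a simple closed curve in the resulting torus.
It bounds no disk, since the arcs are not isotopic.
We may therefore identify the torus with $\mathbb{R}^2/\mathbb{Z}^2$ so that the arcs are the segments from $(0,0)$ to $(\pm\frac12,0)$.
The segments from $(0,0)$ to $(k+\frac12,1)$, for $k\in\mathbb{Z}$, give infinitely many further vertices adjacent to both.
Those with $k=0$ and $k=1$ are adjacent to each other.
\end{proof}

\subsection{Obstructions to injections}

\begin{lem}\label{lem-f}
No simplicial map $\cald\to\calf_4$ is injective.
\end{lem}

\begin{proof}
Curves in $S_{0,4}$ correspond to primitive vectors in $\mathbb{Z}^2$ up to sign, and $i(a,b)=2|\det(a,b)|$.
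If $a$ and $b$ are linearly independent, then only finitely many $c\in\mathbb{Z}^2$ satisfy $|\det(a,c)|\leq 2$ and $|\det(b,c)|\leq 2$.
Thus every edge of $\calf_4$ lies in only finitely many triangles, and Lemma \ref{lem-d} applies.
\end{proof}

\begin{lem}\label{lem-a}
No simplicial map $\cald\to\cala$ is injective.
\end{lem}

\begin{proof}
Call two disjoint arcs {\it linked} if their ends alternate along $d$.
If $u$ and $v$ are linked, then a regular neighborhood of $d\cup u\cup v$ is a two-holed torus.
Hence $R$ cut along $u\cup v$ is an annulus, and one of its boundary circles contains all four segments of $d$.
An arc in $R$ that misses $u\cup v$ and has both ends on $d$ is parallel into that circle.
It is determined by the segments containing its ends and by the way it goes round the annulus.
So the edge $\{u,v\}$ lies in only finitely many triangles.

By Lemma \ref{lem-d}, an injection would therefore give four disjoint, pairwise non-isotopic arcs with ends on $d$, no two of them linked.
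Cap the other component of $\partial R$ with a disk $\Delta$, obtaining a handle.
If one of the arcs cuts off a disk from the handle, then that disk contains $\Delta$.
Two such arcs would be isotopic in $R$, so at least three of the four remain essential.
Disjoint, unlinked, essential arcs in a handle are parallel.
These three thus bound two rectangles with disjoint interiors.
One of the rectangles misses $\Delta$, so two of the arcs are isotopic in $R$, a contradiction.
\end{proof}


\section{Bounds on the Euler characteristic}\label{sec-chi}

\begin{lem}\label{lem-count}
For every simplex $\sigma$ of $\calc_s(S)$, the number of components of $S_{\phi(\sigma)}$ is $|\sigma|+1$.
In particular, $\phi$ is injective.
\end{lem}

\begin{proof}
Extend $\sigma$ to a maximal simplex $\{b_1,\ldots,b_{n-1}\}$, listing $\sigma$ first.
Let $N_k$ be the number of pieces into which $\phi(b_1),\ldots,\phi(b_k)$ cut $S$.
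By Lemma \ref{lem-cross}, some separating curve $b$ intersects $b_k$ and none of $b_1,\ldots,b_{k-1}$.
A curve of $\phi(b_k)$ crossed by $\phi(b)$ belongs to none of $\phi(b_1),\ldots,\phi(b_{k-1})$.
Hence $N_k>N_{k-1}$ by \eqref{eq-sep}.
Now $N_0=1$, and $N_{n-1}\leq n$ because every piece has $\chi\leq -1$.
So $N_k=k+1$ for all $k$.

The case $|\sigma|=2$ shows that distinct disjoint curves have distinct images.
Intersecting curves have distinct images by superinjectivity.
\end{proof}

\begin{lem}\label{lem-side}
For every h-curve $a$ in $S$, there is a side $P_a$ of $\phi(a)$ such that $\chi(P_a)=-1$ and, for every separating curve $b$ in $S$,
\[
\phi(b)\cap \Int P_a\neq\emptyset \iff i(a,b)\neq 0.
\]
\end{lem}

\begin{proof}
Let $L$ be the set of separating curves disjoint from $a$ and distinct from it.
For $b\in L$, the vertices $\phi(a)$ and $\phi(b)$ cut $S$ into three pieces by Lemma \ref{lem-count}.
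By \eqref{eq-sep}, $\phi(b)$ meets the interior of exactly one side of $\phi(a)$.
Two intersecting members of $L$ give the same side, namely the one in which their images cross.
All members of $L$ lie outside the handle bounded by $a$, so by Lemma \ref{lem-cross} any two of them intersect a common third.
The side is therefore the same for all $b\in L$.

Let $P_a$ be the other side.
The equivalence holds, since a geodesic crossing $\phi(a)$ enters both sides.
If $\sigma$ is a maximal simplex containing $a$, then $P_a$ is one of the $n$ components of $S_{\phi(\sigma)}$, and hence $\chi(P_a)=-1$.
\end{proof}

\begin{lem}\label{lem-r}
Let $Q\cong S_{1,2}$ be a subsurface of $S$ whose boundary components are curves in $S$.
Then there is a piece $R$ with $\chi(R)=-2$ such that, for every h-curve $a$ in $Q$, the vertex $\phi(a)$ cuts $R$ into $P_a$ and one other piece $P_a'$.
\end{lem}

\begin{proof}
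For a subsurface $X\supset Q$, let $U(X)$ be the union of the sets $\Int P_a$ over all h-curves $a$ in $X$.
If $a$ and $b$ intersect, then $\Int P_a$ and $\Int P_b$ overlap near a crossing of $\phi(a)$ and $\phi(b)$.
Any two h-curves in $X$ intersect a common third by Lemma \ref{lem-cross}.
So $U(X)$ is connected.

Suppose that every component of $\partial X$ is a separating curve in $S$.
Add curves outside $X$ to $\partial X$ until the complement of $X$ is cut into handles and pairs of pants.
This gives a simplex $\sigma$ of $\calc_s(S)$ with $|\sigma|=n-|\chi(X)|$.
By Lemma \ref{lem-side}, $U(X)$ misses $\phi(\sigma)$, and so it lies in one component $Y$ of $S_{\phi(\sigma)}$.
There are $|\sigma|$ other components by Lemma \ref{lem-count}.
Thus
\begin{equation}\label{eq-y}
U(X)\subset \Int Y\quad\text{and}\quad |\chi(Y)|\leq |\chi(X)|.
\end{equation}

We now find a piece $R$ with $U(Q)\subset\Int R$ and $|\chi(R)|\leq 2$.
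If $S\setminus Q$ is disconnected, apply \eqref{eq-y} to $X=Q$.
Otherwise the closure $W$ of $S\setminus Q$ is a surface with $|\chi(W)|=n-2\geq 2$.
Choose a curve $z$ in $W$ that bounds a pair of pants together with $\partial Q$, and let $X$ be the union of $Q$ and this pair of pants.
Then $z=\partial X$ is separating in $S$, and \eqref{eq-y} gives a piece $Y$ with $|\chi(Y)|\leq 3$.
By Lemma \ref{lem-cross}, there is a curve $w$ in $W$ that is separating in $S$ and intersects $z$.
By the same lemma, $w$ intersects an h-curve in $X$.
Lemma \ref{lem-side} now shows that $\phi(w)$ meets $\Int Y$ and misses $U(Q)$.

If $\phi(w)$ does not cross $\partial Y$, then it cuts $Y$ into at least two pieces by \eqref{eq-sep}, and we let $R$ be the one containing $U(Q)$.
If $\phi(w)$ crosses $\partial Y$, cut $Y$ along one arc of $\phi(w)$.
This raises $\chi$ by one and creates no disk, so the component $Y'$ containing $U(Q)$ has $|\chi(Y')|\leq 2$.
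The boundary of $Y'$ is locally convex, and we let $R$ be the convex core of $Y'$.
It is a piece homeomorphic to $Y'$.
It contains all closed geodesics in $Y'$, and hence contains $P_a$ for every h-curve $a$ in $Q$.

Finally, let $a$ and $b$ be distinct h-curves in $Q$.
They intersect, so $\phi(a)$ meets $\Int P_b\subset\Int R$.
As $\phi(a)$ lies in $R$, it cuts $R$ into at least two pieces by \eqref{eq-sep}, one of which is $P_a$.
Since $|\chi(R)|\leq 2$, there are exactly two, and $\chi(R)=-2$.
\end{proof}


\section{Preservation of h-curves}\label{sec-h}

\subsection{Choice of a two-holed torus}

\begin{lem}\label{lem-q}
Every h-curve in $S$ is an h-curve in a subsurface $Q\cong S_{1,2}$, bounded by curves in $S$, with the following property.
For every edge $\{a_1,a_2\}$ of $\cald(Q)$, there are disjoint separating curves $\delta_1$, $\delta_2$ in $S$ such that each $\delta_j$ intersects $\partial Q$ and is disjoint from $a_j$.
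\end{lem}

\begin{proof}
Any two h-curves differ by a homeomorphism of $S$, so it is enough to construct one such $Q$.

The surface $S$ is obtained from a two-holed torus $T$ by attaching surfaces $W_1$ and $W_2$, one to each boundary component, with $\chi(W_1)=-1$ and $\chi(W_2)=3-n\leq -1$.
Indeed, take for $W_1$ a handle if $g\geq 2$, and a pair of pants if $g=1$.
In each $W_j$, choose a pair of pants having the attaching curve as a boundary component, and call its other boundary components $\beta_j$ and $\gamma_j$.
These two may be isotopic, and may be components of $\partial S$.
The union of $T$ and the two pairs of pants is a subsurface $Z\cong S_{1,4}$.
Any curve in $Z$ that bounds a pair of pants with $\beta_j\cup\gamma_j$ is separating in $S$, because it cuts off the union of that pair of pants and $W_j\setminus Z$.

Choose disjoint pairs of pants $B,C\subset Z$ with
\[
\partial B=\beta_1\cup\beta_2\cup\beta,\qquad \partial C=\gamma_1\cup\gamma_2\cup\gamma,
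\]
where $\beta$ and $\gamma$ are curves in $Z$.
Let $Q$ be the remaining two-holed torus, bounded by $\beta$ and $\gamma$.

Given an edge $\{a_1,a_2\}$, extend the disjoint arcs $l_{a_1}$, $l_{a_2}$ through $B$ and $C$ to disjoint arcs $m_1$, $m_2$ such that $m_j$ joins $\beta_j$ to $\gamma_j$.
Let $\delta_j$ be the frontier of a regular neighborhood of $\beta_j\cup m_j\cup\gamma_j$ in $Z$.
Then $\delta_1$ and $\delta_2$ are disjoint and separating in $S$.
The curve $\delta_j$ lies in a small neighborhood of $B\cup l_{a_j}\cup C$, so it is disjoint from $a_j$.
It intersects $\beta$, because each side of $\beta$ in $Z$ contains components of $\partial Z$ from both sides of $\delta_j$.
\end{proof}

\subsection{The induced maps of graphs}

\begin{prop}\label{prop-h}
For every h-curve $a$ in $S$, the piece $P_a$ is a handle.
\end{prop}

\begin{proof}
Suppose that $P_{a_0}$ is a pair of pants for some h-curve $a_0$.
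Take $Q$ containing $a_0$ from Lemma \ref{lem-q}, and then $R$ from Lemma \ref{lem-r}.
Since $\phi(a_0)$ has at most two curves, $P_{a_0}$ contains a component of $\partial S$, and hence so does $R$.

For an edge $\{a_1,a_2\}$ of $\cald=\cald(Q)$, let $\delta_1$, $\delta_2$ be the curves of Lemma \ref{lem-q}.
Each of them intersects an h-curve in $Q$ by Lemma \ref{lem-cross}.
By Lemma \ref{lem-side} and superinjectivity,
\begin{equation}\label{eq-delta}
\begin{gathered}
\text{$\phi(\delta_j)$ meets $\Int R$ and misses $\Int P_{a_j}$ for $j=1,2$,}\\
\text{and $\phi(\delta_1)$ does not cross $\phi(\delta_2)$.}
\end{gathered}
\end{equation}

\medskip

\noindent {\it The case $R\cong S_{0,4}$.}
For a vertex $a$ of $\cald$, exactly one curve $c(a)$ of $\phi(a)$ lies in $\Int R$, and any other lies in $\partial R$.
If $a\neq b$, then $\phi(a)$ and $\phi(b)$ cross, and so $c(a)\neq c(b)$.

Let $\{a_1,a_2\}$ be an edge.
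By \eqref{eq-delta}, $\phi(\delta_j)$ contains a curve or an arc $u_j$ in $R$ that does not cross $c(a_j)$, and $u_1$ does not cross $u_2$.
A curve or an arc in $S_{0,4}$ crosses all curves but one.
If $u_1$ were a curve, it would be $c(a_1)$, and $u_2$ would cross neither $c(a_1)$ nor $c(a_2)$.
So $u_1$ is an arc, and likewise $u_2$.
For the same reason $u_1\neq u_2$, so these arcs are disjoint.

The curve $c(a_j)$ is isotopic to a boundary component of a regular neighborhood $M_j$ of $u_j\cup\partial R$.
If $M_1$ is chosen much thinner than $M_2$, then their frontiers meet in four points, two near each end of $u_1$.
Thus $i(c(a_1),c(a_2))\leq 4$.
Hence $c\colon\cald\to\calf_4(R)$ is an injective simplicial map, contrary to Lemma \ref{lem-f}.

\medskip

\noindent {\it The case $R\cong S_{1,2}$.}
One component of $\partial R$ lies in $\partial S$.
Since $R\neq S$, the other is a separating curve $d$ in $S$.
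Let $a$ be a vertex of $\cald$.
The vertex $\phi(a)$ meets $\Int R$, so it is not $d$.
It does not contain $d$ either, as the curves of a BP are non-separating.
Thus $\partial P_a'$ contains $d$ in addition to $\phi(a)$, and $P_a'$ is a pair of pants.
Let $u(a)$ be the unique arc in $P_a'$ with both ends on $d$.
Then $\phi(a)$ consists of those boundary components of a regular neighborhood of $d\cup u(a)$ that are curves in $R$.
So $u$ is an injective map from the vertices of $\cald$ to those of $\cala(R,d)$.

Let $\{a_1,a_2\}$ be an edge.
We claim that $\phi(\delta_j)$ crosses $d$.
If not, its part in $\Int R$ consists of curves of $\phi(a_j)$, by \eqref{eq-delta} and because a pair of pants contains no curve.
This part disconnects $R$ by \eqref{eq-sep}, so it is the whole of $\phi(a_j)$.
No vertex of $\calt(S)$ properly contains another, so $\phi(\delta_j)=\phi(a_j)$.
But $\phi$ is injective, and $\delta_j\neq a_j$ because $\delta_j$ intersects $\partial Q$.
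This proves the claim.

Since $\phi(\delta_j)$ crosses $d$ and does not cross $\phi(a_j)$, it contains an arc in $P_{a_j}'$ with both ends on $d$.
This arc is isotopic to $u(a_j)$.
By \eqref{eq-delta}, $u(a_1)$ and $u(a_2)$ can be made disjoint.
Hence $u\colon\cald\to\cala(R,d)$ is an injective simplicial map, contrary to Lemma \ref{lem-a}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $b$ be a separating curve in $S$.
Choose $g$ disjoint handles in $S\setminus b$, with boundaries $a_1,\ldots,a_g$.
By Lemmas \ref{lem-count} and \ref{lem-side}, the pieces $P_{a_1},\ldots,P_{a_g}$ are distinct components of $S$ cut along $\phi(a_1),\ldots,\phi(a_g)$, and $\phi(b)$ misses their interiors.
By Proposition \ref{prop-h}, they are handles.
The complement of $g$ disjoint handles in $S$ has genus zero, and every simple closed curve in it separates $S$.
Therefore $\phi(b)$ is not a BP.
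\end{proof}

\begin{rem}
The hypothesis $|\chi(S)|\geq 4$ provides the curve $w$ in Lemma \ref{lem-r} and the surface $W_2$ in Lemma \ref{lem-q}.
The argument does not apply to $S_{1,3}$, which is also left open in \cite{kida-inj}.
\end{rem}


\end{document}
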